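\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf The Empirical Content of Monotone Equilibrium\\[3pt] in Auctions with Interdependent Values}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper characterizes the bid distributions generated by strictly monotone equilibria of first-price auctions with any number of asymmetric bidders, affiliated signals and interdependent values, when bids have a density on a common support. With three or more bidders, the usual restriction that the quasi-inverse bidding strategy be increasing is no longer implied by equilibrium. It fails in a pure common value auction, and a bidder's implied markup can be any positive smooth function. Interdependent values are therefore not observationally equivalent to private values. We prove that they are always observationally equivalent to maximum values, under which each valuation is the largest of several increasing functions of one signal each. This gives necessary and sufficient conditions for rationalizability, which become linear differential inequalities when signals are independent. We also find the exact amount of asymmetry under which monotonicity is preserved, and construct a test of the general model that has correct size in finite samples and detects violations at the optimal parametric rate.
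\end{abstract}

\section{Introduction}

The standard model of competitive bidding is that of Milgrom and Weber (1982). Bidders observe affiliated signals, each valuation increases with all of the signals, and higher signals lead to higher bids. Athey (2001) and Reny and Zamir (2004) developed the existence theory for such monotone equilibria with asymmetric bidders. A researcher who wants to test the model, or to read its failure as a sign of collusion, must first know which bid distributions it can produce.

The answer is known for private values. Guerre, Perrigne and Vuong (2000) showed that the essential restriction is that a function $\xi$ computed from the bids, the quasi-inverse bidding strategy, be increasing. Li, Perrigne and Vuong (2002) added affiliation, and Campo, Perrigne and Vuong (2003) added asymmetry. Bajari and Ye (2003) list the restriction among the conditions that distinguish competition from collusion. Liu and Vuong (2021) test it. Hsu, Li, Liu and Takahashi (2026), whose paper is our starting point, extend both the characterization and the test to a class of games with symmetric independent private types.

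These results appear to reach beyond private values because of a theorem of Laffont and Vuong (1996): bids from the symmetric Milgrom--Weber model can always be explained by private values. The theorem is often summarized by saying that bids from a fixed set of bidders cannot separate private from common values. Tests between the two accordingly use variation in the number of bidders (Haile, Hong and Shum, 2003) or ex post values (Hendricks, Pinkse and Porter, 2003). To our knowledge, the testable implications of the asymmetric model with three or more bidders have not been determined.

This paper determines them. The difficulty is that $\xi(b)$ is the bidder's expected value when she ties for the highest bid at $b$. This expectation depends on the identity of the rival with whom she ties, and the likely identity changes with $b$. We show that $\xi$ can consequently decrease, even with three bidders, independent signals, a pure common value and unique best responses. With general interdependent values, the markup $\xi(b)/b-1$ of a given bidder can be any positive $C^1$ function. Hence bids alone can rule out private values while remaining consistent with equilibrium.

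Our main theorem identifies the class of valuations that takes the place of private values. Every equilibrium bid distribution of the general model is also generated by \emph{maximum values},
\[
v_i(S_1,\ldots,S_N)=\max_{j\ne i} f_{ij}(S_j),
\]
with nondecreasing $f_{ij}$. An unknown function of $N$ signals is thus replaced, with no loss, by $N-1$ functions of one variable. The proof rests on a new inequality for affiliated random variables. It shows at the same time that maximum values give the lowest bidder profits compatible with the data.

Three further results follow. First, we give a necessary and sufficient bound on how fast the identity of the highest rival may change with the bid if the expected value at a tie is to increase for every valuation. This delimits the Laffont--Vuong argument. Second, for independent signals we reduce rationalizability to a system of linear differential inequalities. Third, we test the general model through unconditional moment inequalities. With $L$ auctions and $N$ bidders, the test has correct size for every $L$ and detects gains from deviating of order $\sqrt{N/L}$. The dependence on $L$ is optimal, and no smoothing is used.

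Our work is related to Somaini (2020) and Gimenes and Guerre (2020), who identify asymmetric interdependent values from bidder-specific covariates. We start from the same first-order condition but use no covariates. Syrgkanis, Tamer and Ziani (2017) and Chassang, Kawai, Nakabayashi and Ortner (2022) obtain moment restrictions that hold under unrestricted information structures, and the former use linear programming and concentration inequalities for inference, as we do. Their models are weaker than the one studied here. A common value equal to the highest signal appears in Bulow and Klemperer (2002), and Bergemann, Brooks and Morris (2017) show that such a structure minimizes revenue for a given value distribution. Our reduction instead holds the entire joint distribution of bids fixed. Finally, Engelbrecht-Wiggans, Milgrom and Weber (1983) show that the individual mixed strategies of several uninformed bidders are indeterminate. A degenerate failure of monotonicity can be read from that result.

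Section 2 states the rationalization results and the test. Section 3 gives examples, and Section 4 concludes. All proofs are in the Appendix.

\section{Auctions with Interdependent Values}

\subsection{Strictly Monotone Equilibrium and Rationalization Result}

There are $N\ge2$ risk-neutral bidders in a first-price auction. Let $G$ be the joint distribution of the bids $\bm B=(B_1,\ldots,B_N)$, with marginal CDFs $G_j$. Bidder identities are observed. An affine change in the units of bids and values places the bids in $[0,1]$.

\begin{assumption}\label{as}
Each $G_j$ has a density $g_j$ that is continuous and positive on $(0,1)$. The joint density is $\kappa(\bm b)\prod_jg_j(b_j)$, where $\kappa$ is continuous and positive on $[0,1]^N$.
\end{assumption}

Write $\vee$ and $\wedge$ for coordinatewise maximum and minimum. A positive function $\kappa$ is \emph{affiliated} if $\kappa(x\vee y)\kappa(x\wedge y)\ge\kappa(x)\kappa(y)$ for all $x,y$. We call $G$ \emph{rationalizable} if there are
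\begin{itemize}
\item signals $(S_1,\ldots,S_N)$, normalized to have uniform marginals, with a continuous, positive and affiliated density on $[0,1]^N$;
\item continuous nondecreasing valuations $v_i:[0,1]^N\to\mathbb R$; and
\item continuous, strictly increasing strategies $s_i$,
\end{itemize}
such that $(s_i(S_i))_{i\le N}$ has distribution $G$ and every interior type's bid is a best response among all real bids. Valuations are only required to be weakly increasing, so private values are included.

Necessarily $s_i=G_i^{-1}$. We may therefore label each signal by the bid it induces and write valuations as $v_i(\bm B)$. Affiliation of the signals is then the condition
\begin{itemize}
\item[] (C1) $\kappa$ is affiliated.
\end{itemize}

Fix a bidder $i$, whose index we omit when possible. Let $Y=\bm B_{-i}$ and $M=\max_{j\neq i}B_j$. The indices $j,k$ run over her rivals. For $x,b\in(0,1)$, let $H(x|b)=\Pr(M\le x\mid B_i=b)$. Its derivative in $x$ is $h(x|b)=\sum_jh_j(x|b)$, where
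\[
h_j(x|b)=g_j(x)\int_{[0,x]^{N-2}}\kappa(b_i=b,\,y_j=x,\,y_{-j})\prod_{k\ne j}dG_k(y_k)
\]
is the density of the event that $j$ is the highest rival and bids $x$. Define
\begin{equation}\label{xi}
\xi_i(b)=b+\frac{H(b|b)}{h(b|b)},\qquad p_j(b)=\frac{h_j(b|b)}{h(b|b)}.
\end{equation}
Thus $\xi_i$ is the quasi-inverse strategy, and $p_j(b)$ is the probability that a tie for the highest bid at $b$ is with rival $j$. Let $E^j_b$ denote expectation given $B_i=B_j=b$ and $B_k\le b$ for all other $k$. Conditional expectations are always computed from the continuous function $\kappa$. For a valuation $v(b_i,y)$, put $a_j(b)=E_b^j[v(b,Y)]$, and call $\sum_jp_j(b)a_j(b)$ its \emph{pivotal value}.

\begin{lemma}\label{foc}
Suppose Assumption \ref{as} and (C1) hold, and let $v$ be continuous and nondecreasing. Every type $b\in(0,1)$ of bidder $i$ finds it optimal to bid $b$ if and only if
\begin{equation}\label{eqfoc}
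\sum_jp_j(b)a_j(b)=\xi_i(b)\qquad\text{for all }b\in(0,1).
\end{equation}
If, in addition, $v$ is strictly increasing in the bidder's own signal, these best responses are unique.
\end{lemma}

Necessity is the familiar first-order condition. Sufficiency adapts the observation of Reny and Zamir (2004) that single crossing holds at individually rational bids. The question is now which functions are pivotal values. The next lemma is the main step.

\begin{lemma}[Reduction to Maximum Values]\label{max}
Suppose Assumption \ref{as} and (C1) hold. For every continuous nondecreasing $w$ on $[0,1]^{N-1}$ there are continuous nondecreasing $f_j:[0,1]\to[\min w,\max w]$ such that $\varphi(y)=\max_jf_j(y_j)$ satisfies
\begin{equation}\label{key}
E_b^j\big[\{w(Y)-\varphi(Y)\}\,\ell(Y)\big]\ge0
\end{equation}
for every rival $j$, every $b\in(0,1)$ and every continuous nondecreasing $\ell$. In particular, taking $\ell=\pm1$ gives $E_b^j[\varphi(Y)]=E_b^j[w(Y)]$.
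\end{lemma}

The equalities $E^j_b[\varphi]=E^j_b[w]$ are $N-1$ equations in $N-1$ unknown functions. The substance of the lemma is that they have a \emph{nondecreasing} solution. We prove this by an induction over bid levels in which the stronger statement (\ref{key}) is the induction hypothesis.

\begin{thm}[Rationalizability and Maximum Values]\label{main}
Under Assumption \ref{as}, $G$ is rationalizable if and only if (C1) and the following condition hold:
\begin{itemize}
\item[] (C2) For each $i$ there are continuous nondecreasing functions $f_{ij}$ on $[0,1]$, $j\ne i$, with
\[
\xi_i(b)=E\Big[\max_{j\ne i}f_{ij}(B_j)\ \Big|\ B_i=b,\ \max_{j\ne i}B_j=b\Big]\qquad\text{for all }b\in(0,1).
\]
\end{itemize}
In that case the valuations $\varphi_i=\max_{j\ne i}f_{ij}(B_j)$ rationalize $G$. Moreover, given any valuations $v_i$ that rationalize $G$, the $f_{ij}$ can be chosen so that $\varphi_i$ stays in the range of $v_i$, has the same functions $a_j$ as $v_i$, and gives every interior type a weakly lower equilibrium payoff.
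\end{thm}

Requiring $f_{ij}$ to be the same for all $j$ turns (C2) into monotonicity of $\xi_i$. Hence the whole difference between interdependent and private values, as far as bids are concerned, is that each rival may have his own function $f_{ij}$. The last assertion implies that the sharp lower bound on the profit of any type, or on any average of such profits, can be computed over maximum values alone.

\subsection{When the Quasi-Inverse Strategy Must Be Monotone}

For distinct rivals $j,k$, define the relative density of a three-way tie,
\[
q_{jk}(b)=\frac{g_j(b)g_k(b)}{h(b|b)}\int_{[0,b]^{N-3}}\kappa(b_i=y_j=y_k=b,\,y_{-jk})\prod_{l\ne i,j,k}dG_l(y_l).
\]
Note that $q_{jk}=q_{kj}$. Each $a_j$ must catch up with the higher ones at a rate set by these ties.

\begin{lemma}\label{growth}
Suppose Assumption \ref{as} and (C1) hold. For every continuous nondecreasing $v$ and all $0<b<b'<1$,
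\[
a_j(b')-a_j(b)\ge\int_b^{b'}\sum_{k\ne j}\frac{q_{jk}(x)}{p_j(x)}\,\{a_k(x)-a_j(x)\}^+dx .
\]
\end{lemma}

In particular, each $a_j$ is nondecreasing. So even in the general model, $\xi_i(b)\le\xi_i(b')$ whenever $b<b'$ and the weights $p_j$ agree at the two bids. The quasi-inverse can fall only through a change in the weights. For a set $J$ of rivals, write $p_J=\sum_{j\in J}p_j$ and $q_J=\sum_{j\in J,\,k\notin J}q_{jk}$.

\begin{thm}\label{cut}
Suppose Assumption \ref{as} and (C1) hold. Bidder $i$'s pivotal value is nondecreasing for every continuous nondecreasing valuation if and only if
\begin{equation}\label{eqcut}
p_J(b')-p_J(b)\le\int_b^{b'}q_J(x)\,dx\qquad\text{for all $J$ and all }0<b<b'<1.
\end{equation}
If (\ref{eqcut}) holds for every bidder, then $G$ is rationalizable if and only if every $\xi_i$ is bounded and nondecreasing, and in that case private values rationalize it.
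\end{thm}

Condition (\ref{eqcut}) involves only the distribution of bids. It holds with two bidders and with symmetric bidders, since the $p_j$ are then constant. These are the cases in which the conclusion of Laffont and Vuong (1996) is automatic. Under (\ref{eqcut}), a rejection of monotonicity rejects the entire interdependent value model. Without it, the rejection may be only of private values, as Section 3 shows.

\subsection{Independent Signals}

When bids are independent, let $r_j=g_j/G_j$ and $R=\sum_{j\ne i}r_j$. Then
\[
\xi_i(b)=b+1/R(b),\qquad p_j=r_j/R,\qquad q_{jk}=r_jr_k/R .
\]
In this case the inequalities of Lemma \ref{growth} exhaust the implications of the model.

\begin{thm}\label{ind}
Suppose Assumption \ref{as} holds and bids are independent. Then $G$ is rationalizable if and only if, for each $i$, there are bounded continuous functions $a_j$ on $(0,1)$, $j\neq i$, such that for all $0<b<b'<1$,
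\begin{align}
&\sum_{j\ne i}r_j(b)\{a_j(b)-b\}=1,\label{lin1}\\
&a_j(b')-a_j(b)\ge\int_b^{b'}\sum_{k\ne i}r_k(x)\{a_k(x)-a_j(x)\}^+dx\qquad(j\neq i).\label{lin2}
\end{align}
\end{thm}

Replacing each positive part by an auxiliary function that bounds both $0$ and $a_k-a_j$ from above makes the system linear, with $O(N^2)$ unknown functions of one variable for each bidder. It takes the place of the monotonicity condition of Bajari and Ye (2003) when values may be interdependent.

\subsection{Proposed Test}

Suppose that we observe $L$ independent draws of $\bm B$, and that a bound $\bar v>1$ on valuations is known. The null hypothesis is
\[
H_0:\ \text{$G$ satisfies Assumption \ref{as} and is rationalizable with valuations in $[0,\bar v]$.}
\]
The lower bound is not a restriction, because (\ref{eqfoc}) gives $v(0)=\lim_{b\downarrow0}\xi_i(b)\ge0$. For an interval $I\subset[0,1]$ and a bid $x\in[0,1]$, the ex ante gain when the types in $I$ switch to $x$ is
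\begin{equation}\label{nu}
\nu_i(I,x;v)=E\Big[1\{B_i\in I\}\Big(\{v(\bm B)-x\}1\{M\le x\}-\{v(\bm B)-B_i\}1\{M\le B_i\}\Big)\Big].
\end{equation}
We measure the distance from equilibrium by
\[
\Delta(G)=\max_i\ \inf_v\ \sup_{I,x}\ \nu_i(I,x;v)\ \ge 0,
\]
where the infimum is over all continuous nondecreasing $v:[0,1]^N\to[0,\bar v]$.

Theorem \ref{main} allows a much smaller class in the test. Let $\mathcal F$ consist of the functions $\varphi(y)=\bar v\,\mu\{c:\ y\not\le c\}$, with $\mu$ a probability measure on $[-1,1]^{N-1}$. This is a convex class generated by indicators of orthants, and it contains all maximum values with range in $[0,\bar v]$.

\begin{lemma}\label{mom}
Under Assumption \ref{as} and (C1), the following are equivalent: (i) $H_0$; (ii) for each $i$ some $\varphi\in\mathcal F$ has $\nu_i(I,x;\varphi)\le0$ for all $I$ and $x$; (iii) $\Delta(G)=0$.
\end{lemma}

Let $\widehat\nu_i$ be the sample analog of (\ref{nu}), and define
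\[
\widehat T_L=\max_i\ \inf_{\varphi\in\mathcal F}\ \sup_{I,x}\ \widehat\nu_i(I,x;\varphi),\qquad
c_L=\frac{\bar v\,\big(40+\sqrt{2\log(N/\alpha)}\big)}{\sqrt L}.
\]
We reject $H_0$ when $\widehat T_L>c_L$. The sample distinguishes only finitely many $c$ and $I$, and $x$ can be restricted to zero and the observed values of $M$. Each infimum is thus the value of a finite linear program.

\begin{thm}\label{test}
Let $\alpha,\beta\in(0,1)$.

(a) Under $H_0$, $\Pr(\widehat T_L>c_L)\le\alpha$ for every $L$.

(b) There is a universal constant $C$ such that $\Pr(\widehat T_L>c_L)\ge1-\beta$ whenever
\[
\Delta(G)\ge C\bar v\sqrt{\frac{N+\log(1/(\alpha\beta))}{L}} .
\]
In particular, the test is consistent against every $G$ that satisfies Assumption \ref{as} and (C1) but not $H_0$.

(c) If $\alpha+\beta<1$, there is $c=c(N,\bar v,\alpha,\beta)>0$ such that, for every $L$, every level-$\alpha$ test of $H_0$ has power below $1-\beta$ at some $G$ that satisfies Assumption \ref{as}, (C1) and $\Delta(G)\ge c/\sqrt L$.
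\end{thm}

\begin{remark}
The critical value is conservative, and the size of the linear program grows quickly with $N$. Theorem \ref{test} concerns validity and rates, and makes no claim about power in small samples. Condition (C1) restricts only the dependence among bids and can be tested separately, as in Jun, Pinkse and Wan (2010) or de Castro and Paarsch (2010).
\end{remark}

\section{Examples}

The first two examples show that (C2) is strictly weaker than monotonicity of the quasi-inverse. In both, valuations are strictly increasing in every signal and best responses are unique, so indifference plays no role.

\subsection{Pure Common Value Model}

The first example is an asymmetric version of the wallet game of Klemperer (1998), with the prize sold by a first-price auction.

\begin{thm}\label{wallet}
There are independent, bounded, continuously distributed signals $S_1,S_2,S_3$ such that the auction with common value $S_1+S_2+S_3$ has a strictly monotone equilibrium with the following properties. Every interior type has a unique best response, the bids satisfy Assumption \ref{as} on the support $[0,6/5]$, and
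\[
\xi_1(1)=\frac{28}{3}>\frac{46}{5}=\lim_{b\uparrow6/5}\xi_1(b).
\]
\end{thm}

With private values, (\ref{eqfoc}) reads $v_1(b)=\xi_1(b)$. No private value model in strictly monotone equilibrium can therefore produce these bids.

\subsection{Additive Model with an Arbitrary Markup}

\begin{thm}\label{any}
Let $N\ge3$ and let $\zeta$ be any positive $C^1$ function on $[0,1]$. There is a distribution $G$ of independent bids that satisfies Assumption \ref{as}, has
\[
\xi_1(b)=b\{1+\zeta(b)\}\qquad\text{for all }b\in(0,1),
\]
and is rationalized, with unique best responses, by valuations that are additively separable and strictly increasing in every signal.
\end{thm}

The shape of one bidder's quasi-inverse is thus essentially unrestricted. It becomes informative about equilibrium only when combined with the identities of the rivals whom she narrowly beats.

\subsection{Other Winner-Take-All Games}

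Keep the rule that the highest action in $[0,1]$ wins and let actions be independent, but allow any payment rule whose expected payment $T_i(x)$ is continuous on $[0,1]$ and $C^1$ on $(0,1)$. All-pay contests and second-price auctions are examples. Let $P_i(x)=\prod_{j\neq i}G_j(x)$ and, as in Hsu et al.\ (2026), $\xi_i=T_i'/P_i'$. The payoff of type $b$ has derivative
\begin{equation}\label{indep}
P_i'(x)\,\big\{E[v(b,Y)\mid M=x]-\xi_i(x)\big\}
\end{equation}
at action $x$, and this is nondecreasing in $b$. Hence (\ref{eqfoc}) is again necessary and sufficient for optimality on $[0,1]$. The remaining steps do not involve payments. Rationalizability is therefore equivalent to (C2) with this $\xi_i$, and also to (\ref{eqfoc}) and (\ref{lin2}) having a bounded continuous solution.

\section{Conclusion}

With three or more asymmetric bidders, monotone equilibrium strategies and a monotone quasi-inverse are different hypotheses. The bid distributions of the general affiliated model are exactly those of the maximum value model, and they form a strictly larger class than those of the private value model. The general model nevertheless remains testable at the parametric rate. For collusion screening, the results indicate that a failure of monotonicity should be compared with condition (\ref{eqcut}) before it is read as evidence against competition. Our analysis assumes risk neutrality and a common bid support without atoms. Binding reserve prices and unobserved auction heterogeneity are not covered.

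\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Athey, S. (2001). Single crossing properties and the existence of pure strategy equilibria in games of incomplete information. \emph{Econometrica} 69, 861--889.
\item Bajari, P. and L. Ye (2003). Deciding between competition and collusion. \emph{Review of Economics and Statistics} 85, 971--989.
\item Bergemann, D., B. Brooks and S. Morris (2017). First-price auctions with general information structures: Implications for bidding and revenue. \emph{Econometrica} 85, 107--143.
\item Bulow, J. and P. Klemperer (2002). Prices and the winner's curse. \emph{RAND Journal of Economics} 33, 1--21.
\item Campo, S., I. Perrigne and Q. Vuong (2003). Asymmetry in first-price auctions with affiliated private values. \emph{Journal of Applied Econometrics} 18, 179--207.
\item Chassang, S., K. Kawai, J. Nakabayashi and J. Ortner (2022). Robust screens for noncompetitive bidding in procurement auctions. \emph{Econometrica} 90, 315--346.
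\item de Castro, L. and H. Paarsch (2010). Testing affiliation in private-values models of first-price auctions using grid distributions. \emph{Annals of Applied Statistics} 4, 2073--2098.
\item Engelbrecht-Wiggans, R., P. Milgrom and R. Weber (1983). Competitive bidding and proprietary information. \emph{Journal of Mathematical Economics} 11, 161--169.
\item Gimenes, N. and E. Guerre (2020). Nonparametric identification of an interdependent value model with buyer covariates from first-price auction bids. \emph{Journal of Econometrics} 219, 1--18.
\item Guerre, E., I. Perrigne and Q. Vuong (2000). Optimal nonparametric estimation of first-price auctions. \emph{Econometrica} 68, 525--574.
\item Haile, P., H. Hong and M. Shum (2003). Nonparametric tests for common values in first-price sealed-bid auctions. NBER Working Paper 10105.
\item Hendricks, K., J. Pinkse and R. Porter (2003). Empirical implications of equilibrium bidding in first-price, symmetric, common value auctions. \emph{Review of Economic Studies} 70, 115--145.
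\item Hsu, Y.-C., T. Li, C.-A. Liu and H. Takahashi (2026). Testing for monotone equilibrium strategies in games of incomplete information. arXiv:2604.06643.
\item Jun, S. J., J. Pinkse and Y. Wan (2010). A consistent nonparametric test of affiliation in auction models. \emph{Journal of Econometrics} 159, 46--54.
\item Karlin, S. and Y. Rinott (1980). Classes of orderings of measures and related correlation inequalities, I. \emph{Journal of Multivariate Analysis} 10, 467--498.
\item Klemperer, P. (1998). Auctions with almost common values: The ``wallet game'' and its applications. \emph{European Economic Review} 42, 757--769.
\item Laffont, J.-J. and Q. Vuong (1996). Structural analysis of auction data. \emph{American Economic Review} 86, 414--420.
\item Li, T., I. Perrigne and Q. Vuong (2002). Structural estimation of the affiliated private value auction model. \emph{RAND Journal of Economics} 33, 171--193.
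\item Liu, N. and Q. Vuong (2021). Nonparametric tests for monotonicity of strategies in games of incomplete information. Working paper.
\item Milgrom, P. and R. Weber (1982). A theory of auctions and competitive bidding. \emph{Econometrica} 50, 1089--1122.
\item Reny, P. and S. Zamir (2004). On the existence of pure strategy monotone equilibria in asymmetric first-price auctions. \emph{Econometrica} 72, 1105--1125.
\item Somaini, P. (2020). Identification in auction models with interdependent costs. \emph{Journal of Political Economy} 128, 3820--3871.
\item Syrgkanis, V., E. Tamer and J. Ziani (2017). Inference on auctions with weak assumptions on information. arXiv:1710.03830.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\end{list}}

\appendix
\begin{center}{\LARGE\bf Appendix}\end{center}

We use two standard facts (Milgrom and Weber, 1982, Theorems 5 and 23; Karlin and Rinott, 1980). Let $Z$ have a positive, continuous, affiliated density with respect to a product measure on a product of intervals or of finite chains. A \emph{box} is a product of intervals, some of which may be single points. For bounded nondecreasing $\ell$ and $\ell'$:
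\begin{itemize}
\item[(A1)] Conditional on any box, $\ell(Z)$ and $\ell'(Z)$ have nonnegative covariance.
\item[(A2)] The expectation of $\ell(Z)$ conditional on a box is nondecreasing in every endpoint of the box.
\end{itemize}
The proofs in Appendix B do not use any of the theorems.

\section{Proofs for Theorems}

\noindent{\bf Proof of Theorem \ref{main}:}
If (C1) and (C2) hold, then $v_i=\varphi_i$ satisfies (\ref{eqfoc}), and Lemma \ref{foc} shows that these valuations rationalize $G$.

Conversely, let $v_1,\ldots,v_N$ rationalize $G$. Then (C1) holds, and so does (\ref{eqfoc}) by Lemma \ref{foc}. Fix $i$ and apply Lemma \ref{max} to $w(y)=v_i(\max_jy_j,y)$. Under $E_b^j$ we have $M=b$, so $E^j_b[\varphi]=E_b^j[w]=a_j(b)$. Substituting in (\ref{eqfoc}) gives (C2).

It remains to compare payoffs. On $\{M\le b\}$ we have $v_i(b,Y)\ge w(Y)$. The payoff of type $b$ under $v_i$ therefore exceeds that under $\varphi$ by at least
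\[
E\big[(w-\varphi)(Y)1\{M\le b\}\mid B_i=b\big]=\int_0^b\sum_jh_j(x|x)\,E_x^j\Big[(w-\varphi)(Y)\frac{\kappa(b,Y)}{\kappa(x,Y)}\Big]dx .
\]
For $x\le b$ the ratio is continuous and nondecreasing in $Y$ by (C1). The integrand is nonnegative by (\ref{key}). $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{cut}:}
\emph{Sufficiency.} Applying (\ref{eqcut}) to $J$ and to its complement shows that $p_J$ is locally Lipschitz, with $|p_J'|\le q_J$ almost everywhere. By Lemma \ref{growth}, as measures on $(0,1)$,
\[
d\Big(\sum_jp_ja_j\Big)\ge\Big[\sum_{j\neq k}q_{jk}(a_k-a_j)^++\sum_ja_jp_j'\Big]db .
\]
At a given $b$, put $J_t=\{k:a_k(b)>t\}$. Since $\sum_jp_j'=0$, the bracket equals
\[
\int_{\min_k a_k(b)}^{\max_k a_k(b)}\big\{q_{J_t}(b)+p'_{J_t}(b)\big\}\,dt\ \ge0 .
\]

\emph{Necessity.} Fix a nonempty proper set $J$ of rivals and $c\in(0,1)$. The function $1\{\max_{k\notin J}y_k>c\}$ is a bounded pointwise limit of continuous nondecreasing functions, so its pivotal value is nondecreasing. For $b>c$, one minus that pivotal value equals
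\[
\sum_{j\in J}p_j(b)\,E_b^j\big[1\{\max_{k\notin J}Y_k\le c\}\big].
\]
This tends to $p_J(c)$ as $b\downarrow c$, and so is at most $p_J(c)$. Hence
\[
p_J(b)-p_J(c)\le\sum_{j\in J,\,k\notin J}p_j(b)E_b^j[1\{Y_k>c\}]=(b-c)\{q_J(c)+o(1)\}.
\]
The upper right Dini derivative of the continuous function $p_J$ is thus everywhere bounded by the continuous function $q_J$. This gives (\ref{eqcut}).

For the last assertion, rationalizability makes $\xi_i$ a pivotal value, which is bounded and, under (\ref{eqcut}), nondecreasing. Conversely, a bounded nondecreasing $\xi_i$ extends continuously to $[0,1]$, and $v_i=\xi_i(b_i)$ satisfies (\ref{eqfoc}). $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{ind}:}
Equation (\ref{lin1}) is (\ref{eqfoc}), so necessity follows from Lemmas \ref{foc} and \ref{growth}. For sufficiency, let the $a_j$ satisfy (\ref{lin2}). By Theorem \ref{main} it is enough to find continuous nondecreasing $f_j$ with $E_b^j[\max_kf_k(Y_k)]=a_j(b)$.

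Fix $n$ and let $x_s=s/n$. We construct nondecreasing $f_j^n$ that are constant on each $[x_s,x_{s+1})$. Put $\varphi^n=\max_jf_j^n(y_j)$ and $a_j^n(x)=E_x^j[\varphi^n]$. By independence,
\begin{equation}\label{an}
a_j^n(x)=E\big[f_j^n(x)\vee\varphi^n(Y)\mid M\le x\big].
\end{equation}
On $[0,x_1)$ set every $f_j^n$ equal to $\min_ka_k(0+)$, so that $a_j^n\le a_j$ there. Suppose the construction is complete on $[0,x_s)$, with $a_j^n\le a_j$. The continuous function $t\mapsto E[t\vee\varphi^n(Y)\mid M<x_s]$ is at most $a_j(x_s)$ at $t=f_j^n(x_{s-1})$, and is always at least $t$. We can therefore choose $f_j^n(x_s)\in[f_j^n(x_{s-1}),a_j(x_s)]$ with $a_j^n(x_s)=a_j(x_s)$.

On $(x_s,x_{s+1})$, conditioning further on $Y_k=x$ in (\ref{an}) replaces $f_j^n(x)$ by $f_j^n(x)\vee f_k^n(x)$, and so gives $a_j^n(x)\vee a_k^n(x)$. Differentiating (\ref{an}) thus yields
\[
(a_j^n)'=\sum_kr_k\,(a_k^n-a_j^n)^+ .
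\]
Let $d_j=a_j^n-a_j$ and $e=\max_kd_k^+$. By (\ref{lin2}), $d_j(x')-d_j(x)\le\int_x^{x'}\sum_kr_k(d_k-d_j)^+$ for $x_s\le x<x'<x_{s+1}$. If $d_j(x')>0$, take $x$ to be the last zero of $d_j$ before $x'$. This gives $e(x')\le\int_{x_s}^{x'}Re$, so $e=0$ by Gronwall's inequality, and the construction continues.

We obtain $a_j(x_s)\le a_j^n(x)\le a_j(x)$ on $[x_s,x_{s+1})$ for $s\ge1$. Hence $a_j^n\to a_j$ on $(0,1)$. The $f_j^n$ are uniformly bounded, so by Helly's theorem they converge pointwise along a subsequence to nondecreasing $f_j$. Dominated convergence gives $E_b^j[\max_kf_k(Y_k)]=a_j(b)$. By Lemma \ref{reg}, the $f_j$ can be taken continuous. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{test}:}
Write $E_L$ for the sample mean, and let $\psi(\bm B)$ be a fixed function with $|\psi|\le \bar v$. Then
\begin{equation}\label{doob}
\begin{aligned}
&E\sup_a\big|(E_L-E)[\psi1\{B_i\le a\}]\big|\le4\bar v/\sqrt L,\\
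&E\sup_{a,x}\big|(E_L-E)[\psi1\{B_i\le a,M\le x\}]\big|\le8\bar v/\sqrt L.
\end{aligned}
\end{equation}
Indeed, symmetrization with independent signs $\epsilon_l$ costs a factor of two. Given the data, $Z(a,x)=\sum_l\epsilon_l\psi_l1\{B_{il}\le a,M_l\le x\}$ is a martingale in each index, and $\max_x|Z(a,x)|$ is a submartingale in $a$. Doob's $L^2$ inequality gives $E\max_aZ(a,1)^2\le4L\bar v^2$ and, applied twice, $E\max_{a,x}Z(a,x)^2\le16L\bar v^2$.

(a) Take $\varphi$ from Lemma \ref{mom}(ii). The indicator of $I$ is a difference of two indicators of half-lines. For each of them, apply the second bound in (\ref{doob}) with $\psi=\varphi$ and with $\psi=1$, and the first with $\psi=(\varphi-B_i)1\{M\le B_i\}$. This gives
\[
E\sup_{I,x}|\widehat\nu_i(I,x;\varphi)-\nu_i(I,x;\varphi)|\le40\bar v/\sqrt L .
\]
The integrand in (\ref{nu}) lies in $[-\bar v,\bar v]$. By the bounded differences inequality, the supremum exceeds its mean by $t$ with probability at most $\exp\{-Lt^2/(2\bar v^2)\}$. Since $\nu_i\le0$, a union bound over $i$ proves (a).

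(b) The gain is affine in $\varphi$. The supremum of $|\widehat\nu_i-\nu_i|$ over $I$, $x$ and $\varphi\in\mathcal F$ is therefore unchanged if we restrict attention to $\varphi=\bar v(1-1\{Y\le c\})$. For such $\varphi$, the integrand in (\ref{nu}) is $1\{B_i\in I\}$ times
\[
(\bar v-x)1\{M\le x\}-\bar v1\{Y\le c,\,M\le x\}+\bar v1\{Y\le c,\,M\le B_i\}-(\bar v-B_i)1\{M\le B_i\}.
\]
The last term is covered by (\ref{doob}). The others give bounded multiples of indicators of boxes in $\mathbb R^N$, or of boxes intersected with one fixed set. These classes have VC dimension at most $2N$. For a class of sets of VC dimension $d$, the expected uniform deviation is at most a universal constant times $\sqrt{d/L}$ (Vershynin, 2018, Theorem 8.3.23). With bounded differences, the supremum is at most $C'\bar v\sqrt{\{N+\log(1/\beta)\}/L}$ with probability at least $1-\beta$, for a universal $C'$. Apply this to the bidder who attains $\Delta(G)$. For her, $\inf_{\mathcal F}\sup_{I,x}\nu_i\ge\Delta(G)$, as shown in the proof of Lemma \ref{mom}. This proves the power bound, and consistency follows from Lemma \ref{mom}.

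(c) For $\theta\in[0,\bar v-1]$, let $\xi^\theta(b)=2\bar vb$ on $[0,1/2]$ and $\xi^\theta(b)=\bar v-\theta(b-1/2)$ on $[1/2,1]$. Under $G^\theta$, let the bids be i.i.d.\ with CDF
\[
\exp\Big\{-\int_b^1\frac{dx}{(N-1)(\xi^\theta(x)-x)}\Big\}.
\]
Assumption \ref{as} and (C1) hold, and the quasi-inverse is $\xi^\theta$. By Theorem \ref{cut}, $G^0$ satisfies $H_0$.

For any valuation $v$, the function $a(x,b)=E[v(b,Y)\mid M=x]$ is nondecreasing in both arguments, by (A2) and because $p_j=1/(N-1)$. We use the derivative (\ref{indep}). If $a(3/4,3/4)\ge\xi^\theta(3/4)$, then $a(x,b)-\xi^\theta(x)\ge\theta(x-3/4)$ for $x,b\ge3/4$, and the types in $[3/4,1]$ gain by bidding $1$. Otherwise $\xi^\theta(x)-a(x,b)\ge\theta(3/4-x)$ for $x,b\in[1/2,3/4]$, and those types gain by bidding $1/2$. The densities of $B_i$ and $M$ are bounded below on $[1/2,1]$, uniformly in $\theta$. Hence $\Delta(G^\theta)\ge c_1\theta$ for some $c_1=c_1(N,\bar v)>0$.

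The ratio of the marginal bid densities under $G^\theta$ and $G^0$ is $1+O(\theta)$, uniformly on $(0,1)$. The $\chi^2$ divergence between the two samples is thus at most $\exp(c_2L\theta^2)-1$, with $c_2=c_2(N,\bar v)$. Take $\theta=c_3/\sqrt L$ with $c_3$ small enough that the total variation distance is below $1-\alpha-\beta$. A level-$\alpha$ test then has power below $1-\beta$ at $G^\theta$. $\Box$

\section{Proofs for Lemmas}

\noindent{\bf Proof of Lemma \ref{foc}:}
The payoff $U(x,b)=E[\{v(b,Y)-x\}1\{M\le x\}\mid B_i=b]$ is continuous in $x$, zero for $x\le0$, and strictly decreasing for $x\ge1$. For $x,b\in(0,1)$, define
\begin{align*}
a_j(x,b)&=E[v(b,Y)\mid B_i=b,\ Y_j=x,\ Y_k\le x\text{ for }k\ne j],\\
a_0(x,b)&=E[v(b,Y)\mid B_i=b,\ M\le x],
\end{align*}
and $r_j(x|b)=h_j(x|b)/H(x|b)$. Then
\begin{equation}\label{dU}
\partial_xU(x,b)=H(x|b)\Big[\sum_jr_j(x|b)\{a_j(x,b)-x\}-1\Big].
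\end{equation}
Equation (\ref{eqfoc}) says that $\partial_xU(b,b)=0$, so it is necessary. Now assume that it holds.

By (A2), $a_j$ and $a_0$ are nondecreasing in both arguments, and $a_j\ge a_0$. Also, $r_j(x|b)$ is nondecreasing in $b$. To see this, take $b'>b$ and the nondecreasing function $\ell(y)=\kappa(b',y)/\kappa(b,y)$. The ratios $h_j(x|b')/h_j(x|b)$ and $H(x|b')/H(x|b)$ are the expectations of $\ell$ on the boxes that define $a_j(x,b)$ and $a_0(x,b)$. The first is at least the second by (A2).

We claim that $D(x)=a_0(x,x)-x\ge0$. The function $D$ is continuous, and $D(0+)=v(0)=\lim_{b\downarrow0}\xi_i(b)\ge0$. By (\ref{eqfoc}), the derivative of $a_0$ in its first argument at $(x,x)$ is $1-D(x)h(x|x)/H(x|x)$. As $a_0$ is nondecreasing in its second argument, the lower right Dini derivative of $D$ is at least $-D(x)h(x|x)/H(x|x)$. Thus $D$ is increasing on every interval on which it is negative. Since $D(0+)\geq0$, there is no such interval.

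It follows that $a_j(x,x)-x\ge0$ for all $j$. Each term $r_j(x|b)\{a_j(x,b)-x\}$ is therefore at least its value at $b=x$ when $b>x$, and at most that value when $b<x$. By (\ref{dU}), $\partial_xU(x,b)\ge0$ for $x<b$ and $\partial_xU(x,b)\le0$ for $x>b$. If $v$ is strictly increasing in the own signal, then $a_j(x,b)$ is strictly increasing in $b$, and these inequalities are strict. $\Box$

\medskip
The proof of Lemma \ref{max} uses two auxiliary results. Number the rivals $1,\ldots,m$, where $m=N-1$.

\begin{lemma}\label{reg}
Let $f_1,\ldots,f_m$ be bounded and nondecreasing on $(0,1)$, and let $\varphi(y)=\max_jf_j(y_j)$. If each $b\mapsto E_b^j[\varphi]$ is continuous on $(0,1)$, then the $f_j$ can be replaced by continuous nondecreasing functions on $[0,1]$, with the same common bounds, without changing $\varphi$ on $(0,1)^m$.
\end{lemma}

\noindent{\bf Proof:}
Let $t_0=\max_kf_k(0+)$ and replace each $f_k$ by $f_k\vee t_0$. This leaves $\varphi$ unchanged and makes $f_k(0+)=t_0$ for all $k$. The function $\Phi(t,b)=E_b^j[t\vee\max_{k\ne j}f_k(Y_k)]$ is jointly continuous. It is strictly increasing in $t\ge t_0$, because the inner maximum lies below any $t>t_0$ with positive probability. A jump in $f_j$ would thus produce a jump in $E_b^j[\varphi]=\Phi(f_j(b),b)$. So $f_j$ is continuous on $(0,1)$, and we extend it by its limits. $\Box$

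\medskip
The second result is a finite version of Lemma \ref{max}. Call a pair $(s,j)\in\{1,\ldots,n\}\times\{1,\ldots,m\}$ a \emph{stage}, and order the stages lexicographically. Let $u(s,j)\in\{0,\ldots,n\}^m$ have its first $j$ coordinates equal to $s$ and the others equal to $s-1$. Define
\[
F(s,j)=\{y\in\{0,\ldots,n\}^m:\ y\le u(s,j),\ y_j=s\}.
\]
For $y_l\ge1$, we have $y_l\le u_l(s,j)$ exactly when the stage $(y_l,l)$ is no later than $(s,j)$.

\begin{lemma}\label{finite}
Let $\lambda$ be positive and affiliated on $\{0,\ldots,n\}^{1+m}$, and let $w$ be nondecreasing on $\{0,\ldots,n\}^m$. There are nondecreasing $f_j:\{0,\ldots,n\}\to[\min w,\max w]$ such that $\varphi(y)=\max_jf_j(y_j)$ satisfies
\begin{equation}\label{inv}
\sum_{y\in F(s,j)}\lambda(s,y)\{w(y)-\varphi(y)\}\ell(y)\ge0
\end{equation}
for every stage $(s,j)$ and every nondecreasing $\ell$ on $F(s,j)$.
\end{lemma}

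\noindent{\bf Proof:}
Set $f_j(0)=w(0)$ for all $j$. We choose the numbers $f_j(s)$ in the order of the stages. Once stage $(r,k)$ is complete, $\varphi$ is determined on $F(r,k)$. Fix a stage $(s,j)$, write $F=F(s,j)$, and assume that (\ref{inv}) holds at all earlier stages.

\smallskip
\noindent{\bf Step 1 (Projecting onto an earlier stage):}
Let $(r,k)$ be an earlier stage and $u=u(r,k)$. Let $A\subset F$ be such that $y\wedge u\in F(r,k)$ and $y\vee x\in A$ for all $y\in A$ and $x\in F(r,k)$. We claim that for every nonnegative nondecreasing $\ell$ on $F(r,k)$,
\begin{equation}\label{proj}
\sum_{y\in A}\lambda(s,y)\{w(y)-\varphi(y\wedge u)\}\,\ell(y\wedge u)\ge0 .
\end{equation}
For $x\in F(r,k)$, put $A_x=\{y\in A:y\wedge u=x\}$ and $\rho(x)=\sum_{y\in A_x}\lambda(s,y)/\lambda(r,x)$. Take $x\le x'$ in $F(r,k)$. The map $y\mapsto y\vee x'$ sends $A_x$ into $A_{x'}$. It is injective, because $y_l=x_l$ where $x_l<u_l$, and $(y\vee x')_l=y_l$ where $x_l=u_l$. Moreover $y\wedge x'=x$ for $y\in A_x$. Affiliation at the points $(s,y)$ and $(r,x')$, with $r\le s$, gives
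\[
\frac{\lambda(s,y\vee x')}{\lambda(r,x')}\ge\frac{\lambda(s,y)}{\lambda(r,x)} .
\]
Summing over $A_x$ shows that $\rho$ is nondecreasing. Since $w(y)\ge w(y\wedge u)$, the left side of (\ref{proj}) is at least $\sum_{x\in F(r,k)}\lambda(r,x)\{w(x)-\varphi(x)\}\rho(x)\ell(x)$. This is nonnegative by (\ref{inv}) at stage $(r,k)$.

\smallskip
\noindent{\bf Step 2 (Points at which another rival determines the maximum):}
Fix a trial value $t\ge f_j(s-1)$, and put $\varphi_t(y)=t\vee\max_{k\ne j}f_k(y_k)$ on $F$. For $k\ne j$, let $c_k$ be the largest level in $\{0,\ldots,u_k(s,j)\}$ with $f_k(c_k)\le t$. Set $c_j=s$. Call coordinate $k$ of $y\in F$ \emph{high} if $y_k>c_k$.

Classify the points that have a high coordinate by the latest of the stages $(y_k,k)$ with $k$ high. The resulting classes are
\[
A(r,k)=\{y\in F:\ y_k=r,\ y\le u(r,k)\vee c\},\qquad k\ne j,\quad c_k<r\le u_k(s,j).
\]
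Each such $(r,k)$ precedes $(s,j)$, and $A(r,k)$ satisfies the conditions of Step 1. Let $y\in A(r,k)$ and $x=y\wedge u(r,k)$. Passing from $y$ to $x$ changes no high coordinate, so $x\vee c=y\vee c$. Also $x_j\le s-1$, so every coordinate $l$ that is not high has $f_l(x_l)\le t<f_k(r)$. Hence $\varphi(x)=\varphi_t(y)$. Applying (\ref{proj}) to the function $x\mapsto\ell(x\vee c)$ gives
\begin{equation}\label{high}
\sum_{y\in A(r,k)}\lambda(s,y)\{w(y)-\varphi_t(y)\}\,\ell(y\vee c)\ge0
\end{equation}
for every nonnegative nondecreasing $\ell$ on $\{y\vee c:y\in F\}$.

\smallskip
\noindent{\bf Step 3 (Choosing $f_j(s)\ge f_j(s-1)$):}
Let $Q(t)=\sum_{y\in F}\lambda(s,y)\{w(y)-\varphi_t(y)\}$. We show that $Q(t)\ge0$ at $t=f_j(s-1)$.

If $s=1$, then $t=w(0)$. Points with no high coordinate have $w\ge t=\varphi_t$, and the other points contribute a nonnegative total by (\ref{high}) with $\ell=1$.

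If $s\ge2$, let $u=u(s-1,j)$ and $A_0=\{y\in F:y\le u\vee c\}$. The set $F\setminus A_0$ is the union of the classes $A(r,k)$ with $(r,k)$ later than $(s-1,j)$. It contributes a nonnegative total by (\ref{high}). The set $A_0$ satisfies the conditions of Step 1 for the stage $(s-1,j)$. For $y\in A_0$, the point $y\wedge u$ has $j$th coordinate $s-1$ and keeps every high coordinate of $y$, so $\varphi(y\wedge u)=\varphi_t(y)$. By (\ref{proj}) with $\ell=1$, the contribution of $A_0$ is also nonnegative.

Since $Q$ is continuous and $Q(\max w)\le0$, there is $t\in[f_j(s-1),\max w]$ with $Q(t)=0$. Set $f_j(s)=t$.

\smallskip
\noindent{\bf Step 4 (Restoring the induction hypothesis):}
Take $c$ from Step 2 for the chosen $t$, so that $\varphi=\varphi_t$ on $F$. Let $Y$ be distributed on $F$ with probabilities proportional to $\lambda(s,\cdot)$. For a nondecreasing $\ell$, put $\bar\ell(x)=E[\ell(Y)\mid Y\vee c=x]$. The events $\{Y\vee c=x\}$ are boxes whose endpoints increase with $x$, so $\bar\ell$ is nondecreasing by (A2). On each of these boxes $\varphi$ is constant. By (A1), and then by $Q(t)=0$,
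\begin{align*}
E[(w-\varphi)(Y)\,\ell(Y)]&\ge E[(w-\varphi)(Y)\,\bar\ell(Y\vee c)]\\
&=E\big[(w-\varphi)(Y)\{\bar\ell(Y\vee c)-\bar\ell(c)\}\big].
\end{align*}
The factor in braces is a nonnegative nondecreasing function of $Y\vee c$, and it vanishes unless $Y$ has a high coordinate. Summing (\ref{high}) over the classes shows that the last expectation is nonnegative. This is (\ref{inv}) at stage $(s,j)$. $\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{max}:}
Let $x_s=s/(n+1)$ and $I_s=[x_s,x_{s+1})$ for $s=0,\ldots,n$. Apply Lemma \ref{finite} to the function $w(x_{y_1},\ldots,x_{y_m})$ and the affiliated weights
\[
\lambda(s,y)=\kappa(x_s,x_{y_1},\ldots,x_{y_m})\prod_k\Pr(Y_k\in I_{y_k}).
\]
Regard the resulting $f_j^n$ as step functions, constant on each $I_s$. By Helly's theorem, along a subsequence they converge at every point of $(0,1)$ to nondecreasing functions $f_j$ with values in $[\min w,\max w]$. Put $\varphi(y)=\max_jf_j(y_j)$.

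Fix $j$, $b\in(0,1)$ and a continuous nondecreasing $\ell$. Let $s$ be such that $b\in I_s$, so $s\ge1$ for large $n$. Use (\ref{inv}) with $\ell$ evaluated on the grid, and divide by $\Pr(Y_j\in I_s)$. The result is the integral of a step function of $y_{-j}$ against $\prod_{k\ne j}dG_k$. These step functions are uniformly bounded, and they converge almost everywhere to
\[
1\{y_k\le b\text{ for all }k\ne j\}\,\kappa(b,y)\{w(y)-\varphi(y)\}\ell(y)\Big|_{y_j=b}.
\]
Dominated convergence gives (\ref{key}). In particular $E_b^j[\varphi]=E_b^j[w]$ is continuous in $b$, and Lemma \ref{reg} allows the $f_j$ to be taken continuous. $\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{growth}:}
Let $a_{jk}(b)$ be the expectation of $v$ given that $B_i=Y_j=Y_k=b$ and all other bids are at most $b$. By (A2), $a_{jk}\ge a_j\vee a_k$. For $\varepsilon\downarrow0$, (A2) and differentiation in the upper limits of integration give
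\begin{align*}
a_j(b+\varepsilon)&\ge E[v(b,Y)\mid B_i=Y_j=b,\ Y_k\le b+\varepsilon\text{ for }k\ne j]\\
&=a_j(b)+\varepsilon\sum_{k\ne j}\frac{q_{jk}(b)}{p_j(b)}\{a_{jk}(b)-a_j(b)\}+o(\varepsilon).
\end{align*}
The lower right Dini derivative of the continuous function $a_j$ is thus everywhere at least the continuous integrand in the statement. $\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{mom}:}
(i)$\Rightarrow$(ii). Theorem \ref{main} gives a rationalizing maximum value $\varphi$ with range in $[0,\bar v]$, and for it all gains are nonpositive. Each set $\{\varphi\le t\}$ has the form $\{y\le c(t)\}$, where $c(t)$ has a negative coordinate if the set is empty. Hence $\varphi(y)=\int_0^{\bar v}1\{y\not\le c(t)\}dt$ belongs to $\mathcal F$.

(ii)$\Rightarrow$(iii). A member of $\mathcal F$ is the pointwise limit of the continuous nondecreasing functions $\bar v\int\min\{1,n\max_j(y_j-c_j)^+\}\,\mu(dc)$. Also $|\nu_i(I,x;v)-\nu_i(I,x;v')|\le E|v-v'|$. For every $G$, therefore, $\inf_{\mathcal F}\sup_{I,x}\nu_i$ is at least the infimum that appears in $\Delta(G)$.

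(iii)$\Rightarrow$(i). Fix $i$ and take continuous nondecreasing $v^n$, with range in $[0,\bar v]$, such that $\sup_{I,x}\nu_i(I,x;v^n)\to0$. Let $a_j^n(b)=E_b^j[v^n]$. Apply Lemma \ref{max} to each $v^n(\max_jy_j,y)$, and then Helly's theorem. Along a subsequence, $a_j^n(b)\to a_j(b):=E_b^j[\varphi]$ for all $b$, where $\varphi=\max_jf_j(y_j)$ with nondecreasing $f_j$ taking values in $[0,\bar v]$.

Let $I=[b_0,b_1]\subset(0,1)$. For $x,b\in I$, (A2) gives $a_j^n(b_0)\le a_j^n(x,b)\le a_j^n(b_1)$. Using (\ref{dU}) for the deviations to $b_1$ and to $b_0$, and letting $n\to\infty$, we get
\begin{align*}
&\int_I\int_b^{b_1}\Big[\sum_jh_j(x|b)\{a_j(b_0)-x\}-H(x|b)\Big]dx\,dG_i(b)\le0,\\
&\int_I\int_{b_0}^{b}\Big[\sum_jh_j(x|b)\{a_j(b_1)-x\}-H(x|b)\Big]dx\,dG_i(b)\ge0 .
\end{align*}
Divide each line by the measure of its domain of integration. Let $b_1\downarrow b_0$ in the first and $b_0\uparrow b_1$ in the second. This gives $\sum_jp_ja_j=\xi_i$ on $(0,1)$. The $a_j$ are nondecreasing, the $p_j$ are continuous and positive, and $\xi_i$ is continuous. So no $a_j$ can jump. By Lemma \ref{reg} the $f_j$ can be taken continuous, and Lemma \ref{foc} applied to $\varphi$ gives $H_0$. $\Box$

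\section{Monotonicity Violations in Equilibrium}

Both constructions specify independent bids through their reverse hazard rates. Given $r_k$ on $(0,\bar b]$, we set $G_k(b)=\exp(-\int_b^{\bar b}r_k)$. Each $r_k$ below is continuous, positive and of order $1/b$ near zero, so Assumption \ref{as} and (C1) hold.

\subsection{Pure Common Value Construction and Proof of Theorem \ref{wallet}}

On $(0,6/5]$, let $u=5b$, $z=9\min(b,1)$ and $\omega=z/(2u)\in[3/4,9/10]$. Set
\[
r_1=r_3=\frac1{2u},\qquad r_2=\frac{1-\omega}{u},\qquad\bar r=r_1+r_2+r_3=\frac{2-\omega}{u}\le\frac1{4b}.
\]
With $\Gamma=(G_1G_2G_3)^{1/2}$, define
\[
A(b)=-\frac1{\Gamma(b)}\int_0^b\Gamma(x)\,\omega(x)\{1-\omega(x)\}\,dx .
\]
Then $-b/4\le A\le0$ and $A'=-\bar rA/2-\omega(1-\omega)\le1/32-9/100<0$. The functions
\[
\delta_1=\delta_3=\frac{z-A}2,\qquad\delta_2=u-\frac{z+A}2
\]
are therefore continuous, strictly increasing, positive and $O(b)$. Direct substitution gives
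\[
\sum_kr_k\delta_k=\omega+(1-\omega)^2-\bar rA/2=1+A' .
\]
Put $\bar\gamma_k(b)=\int_0^br_k\delta_k$ and $\gamma_k=\bar\gamma_k+\delta_k$. Each $\gamma_k$ is continuous and strictly increasing on $[0,6/5]$, and $\sum_k\bar\gamma_k=b+A$. Since $(G_k\bar\gamma_k)'=g_k\gamma_k$, we have $\bar\gamma_k(b)=E[\gamma_k(B_k)\mid B_k\le b]$.

Let $S_k=\gamma_k(B_k)$, with strategies $\gamma_k^{-1}$. If bidders $i$ and $j$ tie at $b$ and bidder $k$ is below them, the expected common value is
\[
\gamma_i+\gamma_j+\bar\gamma_k=b+A+\delta_i+\delta_j .
\]
This equals $b+u$ for the pairs $\{1,2\}$ and $\{2,3\}$, and $b+z$ for the pair $\{1,3\}$. The three first-order conditions (\ref{lin1}) read
\[
r_2u+r_3z=1,\qquad(r_1+r_3)u=1,\qquad r_1z+r_2u=1,
\]
and all of them hold. By Lemma \ref{foc}, the strategies form an equilibrium with unique best responses. Finally, $\xi_1=b+1/(r_2+r_3)=b+u/(3/2-\omega)$. This equals $28/3$ at $b=1$ and $46/5$ at $b=6/5$. $\Box$

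\subsection{Arbitrary Markup Construction and Proof of Theorem \ref{any}}

Choose $K>\max\zeta$. On $(0,1]$, let $r_k(b)=\rho_k(b)/b$, where
\[
\rho_1=\rho_2=\frac1K,\qquad\rho_k=\frac1{N-2}\Big(\frac1\zeta-\frac1K\Big)\quad(k\ge3).
\]
Then $\sum_{k\ne1}r_k=1/(b\zeta)$, so $\xi_1(b)=b\{1+\zeta(b)\}$.

Suppose that $X$ has reverse hazard rate $\rho(x)/x$, with $\rho$ positive and $C^1$ on $[0,1]$, and let $e(x)=E[X\mid X\le x]$. Then
\[
e'=\rho\,(1-e/x),\qquad xe''=x\rho'(1-e/x)-\rho\,(e'-e/x),
\]
so $e'$ and $xe''$ are bounded. This applies to every $B_k$ and to $M$.

Fix $i$, choose a rival $j\in\{1,2\}$, and let
\[
\Lambda(x)=E[M\mid M\le x]+\sum_{k\ne i,j}E[B_k\mid B_k\le x].
\]
Since $\Lambda'$ and $x\Lambda''$ are bounded, for small $\eta>0$ the function
\[
\gamma(x)=(K+1)x-\eta\{\Lambda(x)+Kx\Lambda'(x)\},\qquad \gamma(0)=0,
\]
is continuous and strictly increasing on $[0,1]$. As $G_j(x)=x^{1/K}$, we have $\{G_j\cdot(x-\eta\Lambda)\}'=g_j\gamma$, and so $E[\gamma(B_j)\mid B_j\le x]=x-\eta\Lambda(x)$. Give bidder $i$ the valuation
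\[
v_i(\bm b)=\gamma(b_j)+\eta\, b_i+\eta\sum_{k\ne i,j}b_k .
\]
Then $E[v_i(M,Y)\mid M\le x]=x$ for all $x$. Multiplying by $\Pr(M\le x)$ and differentiating gives (\ref{eqfoc}). Lemma \ref{foc} completes the proof. $\Box$

\end{document}
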